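\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\Split}{\mathsf{Split}}

\title{Modules with many Gelfand-Tsetlin structures}
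\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we compare the categories of Gelfand-Tsetlin modules over
$\gl_n$ attached to the different orderings of a basis of $\C^n$.
Grantcharov, Hartwig and Nguyen showed that a simple $\mathfrak{sl}_3$-module
which is Gelfand-Tsetlin for two different chains of root subalgebras has
finite weight multiplicities. We determine, for every $n$, exactly which
sets of chains have this property.

There are only two obstructions, which come from representations of
$U(2,1)$ and $U(2,2)$. In particular, a module which is Gelfand-Tsetlin for
more than a third of the orderings is Gelfand-Tsetlin for all of them, and
the least number of orderings which forces finite multiplicities is exactly
$\lceil\log_2 n\rceil$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we ask how many Gelfand-Tsetlin structures a single
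$\gl_n$-module can carry. The answer has (1) a representation-theoretic,
(2) a geometric and (3) a combinatorial part, and we take these in turn.

On the representation-theoretic side, two large families of simple weight
modules are understood. Those with finite multiplicities were classified by
Fernando and Mathieu \cite{Fer,Mat}. The second family, which contains the
first, consists of the {\bf Gelfand-Tsetlin modules} \cite{DFO}, on which the
centers of the enveloping algebras of a chain
$\gl_1\subset\gl_2\subset\cdots\subset\gl_n$ act locally finitely. Their
simple objects were classified in \cite{FGR} for $n=3$ and in
\cite{KTWWY,Web} in general. The second family depends on a choice, however.
Each total order $\sigma$ on $[n]=\{1,\dots,n\}$ gives a chain, and thus a
class of $\sigma$-Gelfand-Tsetlin modules. A classification of weight
modules which uses all of these classes has to account for their overlaps.

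For $n=3$ there are three distinct classes. As part of their classification
of simple weight $\mathfrak{sl}_3$-modules, Grantcharov, Hartwig and Nguyen
\cite[Cor.~1.6(i)]{GHN} recently showed that a simple module lying in two of
them has finite multiplicities, and so lies in all three. This is the closest
earlier result, and we know of no analogue for $n\geq 4$. The obvious
generalization is false: for every $n\geq4$, there is a simple module with
infinite multiplicities which is Gelfand-Tsetlin both for the usual order and
for its reverse.

To state the correct generalization, let $\cC(M)$ be the set of orders
$\sigma$ for which $M$ is $\sigma$-Gelfand-Tsetlin. For distinct
$i,j,k,l\in[n]$, let
\begin{align*}
\Last(ij;k)&=\{\sigma\mid i\text{ and }j\text{ both precede }k\},\\
\Split(ij|kl)&=\{\sigma\mid i,j\text{ both precede }k,l,
 \text{ or }k,l\text{ both precede }i,j\}.
\end{align*}
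We call these sets {\bf obstructions}. Each has $n!/3$ elements.

\begin{itheorem}\label{thm:main}
Let $M$ be a finitely generated $\gl_n$-module with $\cC(M)\neq\emptyset$.
Exactly one of the following holds:
\begin{enumerate}
\item $M$ has finite multiplicities, and $\cC(M)$ is the set of all orders.
\item $M$ has an infinite-dimensional generalized weight space, and $\cC(M)$
is contained in an obstruction.
\end{enumerate}
Every obstruction is equal to $\cC(L)$ for some simple weight module $L$.
\end{itheorem}

Thus, a module which is Gelfand-Tsetlin for more than a third of the orders is
Gelfand-Tsetlin for all of them. When $n=3$, this is the result of \cite{GHN}.

The proof is geometric. By Gabber's theorem \cite{Gab}, the ideal of a
component of the associated variety of $M$ is closed under the Poisson
bracket. As in Fernando's work \cite{Fer}, the matrix entries which vanish on
this component then define a preorder on $[n]$. Our main observation is that
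the Gelfand-Tsetlin condition ties this preorder closely to $\sigma$. Its
incomparable pairs are transitively oriented by $\sigma$, and they can only
occur together with a pair of equivalent indices. Such a pair is visible to
every order in $\cC(M)$ at once, and this produces the obstruction.

Theorem \ref{thm:main} turns the question of how many orders are needed to
force finite multiplicities into one about permutations, which we can answer
exactly.

\begin{itheorem}\label{thm:count}
Let $n\geq 2$. For a non-empty set $\cC$ of orders on $[n]$, the following are
equivalent:
\begin{enumerate}
\item Every finitely generated module which is $\sigma$-Gelfand-Tsetlin for
all $\sigma\in\cC$ has finite multiplicities.
\item Every simple module which is $\sigma$-Gelfand-Tsetlin for all
$\sigma\in\cC$ has finite multiplicities.
\item $\cC$ is not contained in any obstruction.
\end{enumerate}
The least size of such a set is $\lceil\log_2 n\rceil$.
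\end{itheorem}

In particular, a well-chosen pair of orders still suffices for $\gl_4$, and no
pair suffices for $\gl_5$.

Theorem \ref{thm:main} identifies the maximal sets among the proper subsets of
the form $\cC(M)$; we do not classify the smaller ones. We can, however, say
when $\cC(M)$ contains two orders differing by an adjacent transposition. Let
$E_{ij}\in\gl_n$ denote the matrix units.

\begin{itheorem}\label{thm:swap}
Let $M$ be $\sigma$-Gelfand-Tsetlin, let $a$ and $c$ be consecutive in
$\sigma$, and let $\sigma'$ be obtained from $\sigma$ by exchanging them. Then
$M$ is $\sigma'$-Gelfand-Tsetlin if and only if $E_{ac}E_{ca}$ acts locally
finitely on $M$.
\end{itheorem}

Finally, let us mention that the variety of matrices whose leading principal
submatrices are all nilpotent, which contains the associated varieties we
consider, was studied by Ovsienko \cite{Ovs}. It is the zero fiber of the
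Kostant-Wallach map \cite{KW}. The centralizer algebras we use appear in
Olshanski's construction of Yangians (see \cite[Ch.~8]{Mol}). We will need
only elementary properties of these objects, and these are proved below.

\section{Gelfand-Tsetlin modules}

\subsection{Orders and centralizers}

We work over $\C$. Let $U=U(\gl_n)$, and let $\fh$ be the diagonal subalgebra.
For $S\subset[n]$, let $\gl_S$ be the span of the $E_{ij}$ with $i,j\in S$,
and let $Z_S$ be the center of $U(\gl_S)$. Given an order $\sigma$, let
$\Gamma_\sigma\subset U$ be the subalgebra generated by the $Z_S$, with $S$
ranging over the initial segments of $\sigma$. It is commutative and
contains $\fh$.

\begin{definition}
A {\bf $\sigma$-Gelfand-Tsetlin module} is a finitely generated $U$-module on
which $\Gamma_\sigma$ acts locally finitely; equivalently, $Z_S$ acts locally
finitely for each initial segment $S$. Such a module is the sum of its
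generalized $\fh$-weight spaces. We say that it has {\bf finite
multiplicities} if these are all finite-dimensional.
\end{definition}

Since $\Gamma_\sigma$ commutes with $\fh$, a module with finite multiplicities
is $\sigma$-Gelfand-Tsetlin for every $\sigma$.

For the PBW filtration, $\gr U$ is the polynomial ring $\C[x]$ in the symbols
$x_{ij}$ of the $E_{ij}$, with the Poisson bracket
\begin{equation}\label{eq:bracket}
\{x_{ij},x_{kl}\}=\delta_{jk}x_{il}-\delta_{li}x_{kj}.
\end{equation}
We regard $x=(x_{ij})$ and $E=(E_{ij})$ as matrices. We write $x_{SS'}$ for
the submatrix with rows $S$ and columns $S'$, and set $x_S=x_{SS}$ and
$\chi_S(u)=\det(u-x_S)$. The algebra $\gr Z_S$ is generated by the
coefficients of $\chi_S$, or equivalently by the traces of the powers
of $x_S$.

Fix $B\subset T\subset[n]$, and put $C=T\setminus B$. Consider the centralizer
\[\cY=U(\gl_T)^{\gl_B},\qquad \cP=\gr\cY=\C[x_T]^{GL_B}.\]
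The case $B=\emptyset$, $T=[n]$ is $U$ itself. Let
$G(u)=(u-x_T)^{-1}=\sum_{s\geq0}x_T^s\,u^{-s-1}$, and let $G_C(u)$ be its
$C\times C$ block. The Schur complement formulas state that
\begin{equation}\label{eq:schur}
G_C(u)^{-1}=u-x_C-x_{CB}(u-x_B)^{-1}x_{BC},\qquad
\det G_C(u)=\frac{\chi_B(u)}{\chi_T(u)}.
\end{equation}

\begin{lemma}\label{lem:generators}
The algebra $\cP$ is finitely generated, and it is generated by the elements
$\tr x_T^s$ and $(x_T^s)_{ij}$ for $s\geq1$ and $i,j\in C$. The algebra $\cY$
is generated by the corresponding elements $\tr E_T^s$ and $(E_T^s)_{ij}$.
\end{lemma}
\begin{proof}
Finite generation holds because $GL_B$ is reductive. By the first fundamental
theorem for matrices, vectors and covectors \cite[\S12]{Pro}, $\cP$ is
generated by the coefficients of $\chi_B$ and the entries of $x_C$ and
$x_{CB}x_B^sx_{BC}$. By \eqref{eq:schur}, these are polynomials in the
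coefficients of $\chi_T$ and $G_C$. This proves the first claim. The second
follows, since the listed elements lie in $\cY$ and their symbols
generate $\cP$.
\end{proof}

\subsection{Functions on the Grassmannian}

We now construct modules with infinite multiplicities. They all come from a
single classical example, a degenerate principal series representation of
$U(2,2)$.

Let $Y=(y_{ra})$ be a $2\times4$ matrix of variables, with $2\times 2$ blocks
$Y'$ (columns $1,2$) and $Y''$ (columns $3,4$). Let $N$ be the space of
regular functions on the open set $\det Y'\det Y''\neq0$ which are invariant
under left multiplication by $GL_2$. These are the functions on an open subset
of the Grassmannian of planes in $\C^4$. The algebra $\gl_4$ acts on $N$ by
$E_{ab}=\sum_{r}y_{ra}\partial_{rb}$, where
$\partial_{rb}=\partial/\partial y_{rb}$.

The matrix $z=(Y')^{-1}Y''$ identifies $N$ with $\C[GL_2]$. Thus, as a module
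over $K=GL_2\times GL_2$, we have
\begin{equation}\label{eq:PW}
N\cong\bigoplus_V V^*\boxtimes V,
\end{equation}
where $V$ runs over the irreducible representations of $GL_2$. The zero weight
space of $N$ is infinite-dimensional, since it contains all powers of
$z_{11}z_{22}/\det z$.

\begin{lemma}\label{lem:quadratic}
The algebra $Z_{[4]}$ acts on $N$ by scalars. For each $a\in[4]$, the algebra
$Z_{[4]\setminus\{a\}}$ acts on $N$ by polynomials in $E_{aa}$.
\end{lemma}
\begin{proof}
The operators $F_{tr}=\sum_c y_{tc}\partial_{rc}$ kill $N$, and
$[F_{tr},\partial_{tb}]=-\partial_{rb}$. Thus, as operators on $N$, we have
$\tr E=\sum_rF_{rr}=0$ and
\[
(E^2)_{ab}=\sum_{r,t}y_{ra}\,(F_{tr}+4\delta_{rt})\,\partial_{tb}
=(4-2)\sum_ry_{ra}\partial_{rb}=2E_{ab}.
\]
It follows that $\tr E^s$ acts by zero and $(E^s)_{aa}$ acts by
$2^{s-1}E_{aa}$ for all $s\geq1$. Now apply Lemma \ref{lem:generators} with
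$T=[4]$, and with $B=[4]$ or $B=[4]\setminus\{a\}$.
\end{proof}

\begin{proposition}\label{prop:small}
There are simple weight modules $N_4$ over $\gl_4$ and $N_3$ over $\gl_3$,
each with an infinite-dimensional weight space, such that:
\begin{enumerate}
\item $Z_S$ acts locally finitely on $N_4$ if $|S|\neq2$, if $S=\{1,2\}$, or
if $S=\{3,4\}$.
\item $Z_S$ acts locally finitely on $N_3$ if $|S|\neq2$ or if $S=\{1,2\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:PW} and Lemma \ref{lem:quadratic}, the algebras listed in (1) act
locally finitely on $N$, and $N$ is an admissible $(\gl_4,K)$-module with a
central character. By Harish-Chandra's theorem \cite[Cor.~7.207]{KV}, such a
module has finite length. Some composition factor must therefore have an
infinite-dimensional zero weight space, and we take this to be $N_4$.

The kernel of $E_{44}$ on $N$ is a $(\gl_3,GL_2\times GL_1)$-module containing
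the zero weight space of $N$. It has a central character by Lemma
\ref{lem:quadratic}. It is admissible by \eqref{eq:PW}, since the weight
spaces of each $V$ are one-dimensional. So it too has finite length, and we
choose $N_3$ in the same way.
\end{proof}

\subsection{Parabolic induction}

These two modules can be placed at any set of indices in $[n]$.

\begin{lemma}\label{lem:induction}
Let $S\subset[n]$, and let $N'$ be a simple weight module over $\gl_S$ with an
infinite-dimensional weight space. There is a simple weight module $L$ over
$\gl_n$, with an infinite-dimensional weight space, such that $Z_T$ acts
locally finitely on $L$ whenever $Z_{S\cap T}$ acts locally finitely on $N'$.
\end{lemma}
\begin{proof}
Choose a parabolic subalgebra $\fq\subset\gl_n$ with Levi factor $\gl_S+\fh$.
Make $N'$ into a $\fq$-module by letting the nilradical and the $E_{aa}$ with
$a\notin S$ act by zero. Let $L$ be a simple quotient of
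$U\otimes_{U(\fq)}N'$. The image of $N'$ generates $L$, so $N'$ embeds in $L$,
and $L$ has an infinite-dimensional weight space.

The intersection $\fq\cap\gl_T$ is a parabolic subalgebra of $\gl_T$ whose
nilradical kills $N'$. Thus $Z_T$ acts on $N'\subset L$ through the
Harish-Chandra homomorphism
\[Z_T\to Z_{S\cap T}\otimes\C[E_{aa}\mid a\in T\setminus S].\]
If $Z_{S\cap T}$ acts locally finitely on $N'$, then so does $Z_T$.

Local finiteness under $Z_T$ is preserved by tensoring with a
finite-dimensional $\gl_T$-module \cite[Cor.~2.6]{BG}. Applying this to the
$\gl_T$-module $\gl_n$, we see that the $Z_T$-finite vectors in $L$ form a
$\gl_n$-submodule. It contains $N'$, so it is all of $L$.
\end{proof}

\begin{proposition}\label{prop:existence}
For every obstruction $\mathcal O$, there is a simple weight module $L$ with
an infinite-dimensional weight space such that $\mathcal O\subset\cC(L)$.
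\end{proposition}
\begin{proof}
If $\mathcal O=\Last(ij;k)$, apply Lemma \ref{lem:induction} to
$S=\{i,j,k\}$ and $N_3$, with $(1,2,3)$ renamed $(i,j,k)$. If
$\mathcal O=\Split(ij|kl)$, apply it to $S=\{i,j,k,l\}$ and $N_4$, with
$(1,2,3,4)$ renamed $(i,j,k,l)$. In either case, every initial segment of an
order in $\mathcal O$ meets $S$ in one of the sets listed in Proposition
\ref{prop:small}.
\end{proof}

\begin{example}
For $n\geq4$, the usual order and its reverse both lie in $\Split(12|34)$.
This gives the module mentioned in the introduction.
\end{example}

\section{The geometry of associated varieties}

\subsection{Characteristic primes}

Let $B\subset T$, $C$, $\cY$ and $\cP$ be as in the previous section, and let
$\ft$ be the span of the $E_{ii}$ with $i\in C$. We grade $\cP$ by degree and
by $\ft$-weight. Let $\cP_0^+$ be the span of the homogeneous elements of
positive degree and weight zero.

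Let $M$ be a $\cY$-module generated by a finite-dimensional subspace $M_0$,
and filter it by the subspaces $(F_k\cY)M_0$. The minimal primes over the
annihilator of $\gr M$ in $\cP$ do not depend on $M_0$. We call them the
{\bf characteristic primes} of $M$. An ideal $\fp\subset\cP$ is
{\bf involutive} if $\{\fp,\fp\}\subset\fp$.

\begin{lemma}\label{lem:primes}
Let $M$ be a finitely generated $\cY$-module.
\begin{enumerate}
\item Every characteristic prime of $M$ is involutive.
\item If $z\in\cY$ has positive degree and acts locally finitely on $M$, then
its symbol lies in every characteristic prime.
\item If $\ft$ acts locally finitely and every characteristic prime contains
$\cP_0^+$, then the generalized $\ft$-weight spaces of $M$ are
finite-dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Gabber's theorem \cite{Gab} states that the radical $J$ of the annihilator
of $\gr M$ is involutive. Let $\fp$ be a minimal prime over $J$, and choose
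$h\notin\fp$ with $h\fp\subset J$. For $f,g\in\fp$, the element
$\{hf,hg\}\in J$ is congruent to $h^2\{f,g\}$ modulo $\fp$. Hence
$\{f,g\}\in\fp$.

(2) Some non-constant polynomial in $z$ kills $M_0$. Its symbol is a non-zero
multiple of a power of the symbol of $z$. This kills the generators of
$\gr M$, and thus all of $\gr M$.

(3) We may choose $M_0$ to be $\ft$-stable. Then $\gr M$ is the direct sum of
the spaces $\gr M_\mu$, where $M_\mu$ runs over the generalized weight spaces.
The weight zero subalgebra $\cP_0$ is finitely generated, and each weight
space of $\cP$ is a finitely generated $\cP_0$-module. So $\gr M_\mu$ is a
finitely generated $\cP_0$-module. By hypothesis, it is killed by a power of
the ideal $\cP_0^+$, so it is finite-dimensional.
\end{proof}

Given a prime $\fp$, we write $\equiv$ for congruence modulo $\fp$. We call a
subset $S$ {\bf nilpotent} (for $\fp$) if $\chi_S(u)\equiv u^{|S|}$. By Lemma
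\ref{lem:primes}(2), if $Z_S\subset\cY$ acts locally finitely on $M$, then $S$
is nilpotent for every characteristic prime of $M$.

If $S$ is nilpotent, then $\Omega_S=\frac12\tr x_S^2$ lies in $\fp$. Almost
all of our brackets will be taken with these elements. For $S\subset T$, let
$\hat x_S$ be the $T\times T$ matrix obtained by extending $x_S$ by zero. It
follows from \eqref{eq:bracket} that, entry by entry,
\begin{equation}\label{eq:flow}
\{\Omega_S,x_T\}=[\hat x_S,x_T],\qquad\text{and hence}\qquad
\{\Omega_S,x_T^s\}=[\hat x_S,x_T^s].
\end{equation}

\subsection{Exchanging consecutive indices}

Assume now that $C=\{a,c\}$ has two elements. To lighten notation, we write
$Ba$ for $B\cup\{a\}$ and $Bc$ for $B\cup\{c\}$.

\begin{lemma}\label{lem:rank-two}
Let $\fp\subset\cP$ be an involutive prime for which $B$, $Ba$ and $T$ are
nilpotent. The following are equivalent:
\begin{enumerate}
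\item $Bc$ is nilpotent.
\item $x_{ac}x_{ca}\in\fp$.
\item $\cP_0^+\subset\fp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (3) implies (1) and (2). By Cramer's rule and \eqref{eq:schur},
\[
G_{cc}=\frac{\chi_{Ba}}{\chi_T}\equiv u^{-1},\qquad
G_{aa}=\frac{\chi_{Bc}}{\chi_T},\qquad
G_{aa}G_{cc}-G_{ac}G_{ca}=\frac{\chi_B}{\chi_T}\equiv u^{-2}.
\]
Combining these, we obtain
\begin{equation}\label{eq:Gaa}
\frac{\chi_{Bc}}{\chi_T}=G_{aa}\equiv u^{-1}+u\,G_{ac}G_{ca}.
\end{equation}
If (1) holds, then $G_{ac}G_{ca}\equiv0$. The coefficient of $u^{-4}$ in this
series is $x_{ac}x_{ca}$, so (2) holds.

Now assume (2). Applying \eqref{eq:flow} with $S=Ba$ gives
\begin{align*}
\{\Omega_{Ba},(x_T^s)_{ac}\}&=(x_T^{s+1})_{ac}-x_{ac}\,(x_T^s)_{cc},\\
\{\Omega_{Ba},(x_T^s)_{ca}\}&=-(x_T^{s+1})_{ca}+(x_T^s)_{cc}\,x_{ca}.
\end{align*}
One of $x_{ac}$ and $x_{ca}$ lies in $\fp$. Since $\Omega_{Ba}\in\fp$ and
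$\fp$ is involutive, induction on $s$ shows that $G_{ac}\equiv0$ in the first
case and $G_{ca}\equiv0$ in the second. By \eqref{eq:Gaa}, we then have
$G_{aa}\equiv u^{-1}$.

By Lemma \ref{lem:generators}, the algebra $\cP_0$ is generated by the
elements
\[\tr x_T^s,\qquad (x_T^s)_{aa},\qquad (x_T^s)_{cc},\qquad
(x_T^r)_{ac}(x_T^s)_{ca}\qquad(r,s\geq1).\]
We have shown that all of these lie in $\fp$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:swap}]
Since $[E_{ac},E_{ca}]\in\fh$ commutes with $E_{ac}E_{ca}$ and acts locally
finitely, the statement is symmetric in $a$ and $c$. So we may assume that $a$
precedes $c$ in $\sigma$. Let $B$ be the set of indices preceding $a$, and let
$T=B\cup\{a,c\}$. The only initial segment of $\sigma'$ which is not one of
$\sigma$ is $Bc$. Thus, we must show that $Z_{Bc}$ acts locally finitely if
and only if $E_{ac}E_{ca}$ does.

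Assume that one of them does, and let $v\in M$. The algebra $\cY$ contains
$\ft$, $Z_B$, $Z_{Ba}$, $Z_{Bc}$, $Z_T$ and $E_{ac}E_{ca}$. By Lemma
\ref{lem:primes}(1) and (2), each characteristic prime of the $\cY$-module
$\cY v$ satisfies the hypotheses of Lemma \ref{lem:rank-two}, together with
one of its first two conditions. So it contains $\cP_0^+$. By Lemma
\ref{lem:primes}(3), the generalized $\ft$-weight spaces of $\cY v$ are
finite-dimensional. Both $Z_{Bc}$ and $E_{ac}E_{ca}$ commute with $\ft$, so
$v$ is finite under both.
\end{proof}

\subsection{Links and twins}\label{sec:links}

We now return to $U$, and fix an involutive prime $\fp\subset\C[x]$. Call an
order {\bf admissible} if all its initial segments are nilpotent. If $\fp$ is
a characteristic prime of $M$, then every order in $\cC(M)$ is admissible.
Throughout this subsection, we assume that some admissible order exists. In
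particular, $x_{ii}\in\fp$ for all $i$.

Write $i\preceq j$ if $x_{ij}\in\fp$. This relation is reflexive. It is also
transitive, since $\{x_{ij},x_{jk}\}=x_{ik}$ for $i\neq k$.

\begin{definition}
Two distinct indices $i,j$ are {\bf linked} if $x_{ij}\notin\fp$ and
$x_{ji}\notin\fp$. They are {\bf twins} if $x_{ij}\in\fp$ and $x_{ji}\in\fp$.
\end{definition}

That is, linked indices are incomparable in the preorder $\preceq$, and twins
are equivalent in it. In particular, twins are linked to the same indices.
Neither notion depends on the choice of an admissible order.

\begin{lemma}\label{lem:no-links}
If no two indices are linked, then $\fp$ contains every monomial of positive
degree and $\fh$-weight zero.
\end{lemma}
\begin{proof}
Such a monomial is divisible by a cycle
$x_{i_1i_2}x_{i_2i_3}\cdots x_{i_ri_1}$ with $r\geq1$. By hypothesis,
$\preceq$ is total, so $x_{ij}\notin\fp$ implies that $j$ is strictly smaller
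than $i$. This cannot hold all the way around a cycle.
\end{proof}

\begin{lemma}\label{lem:transitive}
Suppose that $j,l,k$ appear in this sequence in an admissible order. If $l$ is
linked to both $j$ and $k$, then $j$ and $k$ are linked. In particular, an
index which is linked to a pair of twins never lies between them.
\end{lemma}
\begin{proof}
Let $S$ be the set of indices preceding $l$, and let
$\omega=\Omega_{S\cup\{l\}}-\Omega_S\in\fp$. Both $S$ and $S\cup\{l\}$ contain
$j$, and neither contains $k$. So \eqref{eq:flow} gives
\[\{\omega,x_{jk}\}=x_{jl}x_{lk},\qquad \{\omega,x_{kj}\}=-x_{kl}x_{lj}.\]
Neither right-hand side lies in the prime $\fp$. Since $\fp$ is involutive,
neither $x_{jk}$ nor $x_{kj}$ does.
\end{proof}

\begin{lemma}\label{lem:exchange}
Exchanging two consecutive indices which are not linked preserves
admissibility.
\end{lemma}
\begin{proof}
Let the indices be $a$ followed by $c$, let $B$ be the set preceding $a$, and
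let $T=B\cup\{a,c\}$. Apply Lemma \ref{lem:rank-two} to the involutive prime
$\fp\cap\cP$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:twins}
Suppose that, in an admissible order, $k$ is linked to some earlier index.
Then $k$ is linked to a pair of twins, both of which precede $k$.
\end{lemma}
\begin{proof}
For any index $m$, let $I(m)$ be the set of indices which precede $m$ and are
linked to it. By Lemma \ref{lem:transitive}, we have $I(m)\subset I(k)$
whenever $m\in I(k)$. We may therefore replace $k$ by the first index
$m\in I(k)\cup\{k\}$ for which $I(m)\neq\emptyset$. After doing so, $I=I(k)$
is non-empty and no two of its elements are linked. We will show that $I$
contains a pair of twins.

First, we change the order so that $I$ consists of all the indices preceding
$k$. If it does not, let $j$ be the last index before $k$ which is not in $I$.
Every index $l$ between $j$ and $k$ lies in $I$. No such $l$ is linked to $j$,
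since otherwise $j$ would be linked to $k$ by Lemma \ref{lem:transitive}. By
Lemma \ref{lem:exchange}, we can move $j$ past all these indices, and then
past $k$, keeping the order admissible. This does not change $I(k)$.
Repeating this step, we conclude that $I$ and $I\cup\{k\}$ are both nilpotent.

By \eqref{eq:schur}, it follows that
\[
u\equiv\frac{\chi_{I\cup\{k\}}(u)}{\chi_I(u)}
=u-x_{kk}-x_{kI}(u-x_I)^{-1}x_{Ik}.
\]
Thus $x_{kI}\,x_I^s\,x_{Ik}\in\fp$ for all $s\geq0$.

Suppose that $I$ contains no twins. Then $\preceq$ restricts to a total order
on $I$. So we can write $I=\{i_1,\dots,i_r\}$ in such a way that
$x_{i_pi_q}\notin\fp$ exactly when $p<q$. Modulo $\fp$, the matrix $x_I$ is
then strictly upper triangular, and
\[
x_{kI}\,x_I^{r-1}\,x_{Ik}\equiv
x_{ki_1}\,x_{i_1i_2}\cdots x_{i_{r-1}i_r}\,x_{i_rk}.
\]
None of the factors on the right lies in $\fp$, because $k$ is linked to every
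element of $I$. This contradicts the primality of $\fp$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
If some two indices are linked, then the set of all admissible orders is
contained in an obstruction.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:twins} to the later of two linked indices in some
admissible order. This gives twins $i,j$ and an index $k$ linked to both. If
$k$ follows $i$ and $j$ in every admissible order, then all these orders lie
in $\Last(ij;k)$.

Otherwise, there is an admissible order in which $k$ precedes one of the
twins, say $i$. Applying Lemma \ref{lem:twins} to $i$ in this order, we obtain
twins $i',j'$ which are linked to $i$, and hence also to $j$. In particular,
$i,j,i',j'$ are distinct. Now consider any admissible order. By Lemma
\ref{lem:transitive}, neither $i'$ nor $j'$ lies between $i$ and $j$, and
neither $i$ nor $j$ lies between $i'$ and $j'$. Thus the order lies in
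$\Split(ij|i'j')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $M$ has finite multiplicities, then we have already seen that $\cC(M)$ is
the set of all orders. If it does not, then by Lemmata \ref{lem:primes}(3) and
\ref{lem:no-links}, some characteristic prime of $M$ has a pair of linked
indices. Every order in $\cC(M)$ is admissible for this prime. By Proposition
\ref{prop:obstruction}, the set $\cC(M)$ is contained in an obstruction.

Finally, given an obstruction $\mathcal O$, let $L$ be the module of
Proposition \ref{prop:existence}. We have
$\mathcal O\subset\cC(L)\subset\mathcal O'$ for some obstruction
$\mathcal O'$. All obstructions have the same size, so $\cC(L)=\mathcal O$.
\end{proof}

\begin{remark}
It is tempting to use Theorem \ref{thm:swap} to pass between any two orders in
$\cC(M)$. This is not possible in general. We have $\cC(N_4)=\Split(12|34)$,
and no sequence of adjacent transpositions within this set joins $1234$ to
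$3412$. This phenomenon cannot be seen in $\gl_3$, and it is the reason for
the second kind of obstruction.
\end{remark}

\section{The combinatorics of orders}

The equivalence of the three conditions in Theorem \ref{thm:count} is now
immediate. Condition (3) implies (1) by Theorem \ref{thm:main}, (1) obviously
implies (2), and (2) implies (3) by Proposition \ref{prop:existence}. It
remains to find the least size of a set of orders which lies in no
obstruction.

\subsection{The lower bound}

We use a halving argument of a kind familiar from Ramsey theory. Both kinds of
obstruction are needed to get the exact bound.

\begin{lemma}\label{lem:lower}
If $m\geq1$ and $n>2^m$, then any $m$ orders $\sigma_1,\dots,\sigma_m$ on
$[n]$ lie in a common obstruction.
\end{lemma}
\begin{proof}
We show by induction on $r\in[m]$ that, with $d=2^{m-r}$, there are disjoint
sets $A,B\subset[n]$ with $|A|=d+1$ such that one of the following holds:
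\begin{enumerate}
\item[(a)] $|B|=d$, and $A$ precedes $B$ in each of $\sigma_1,\dots,\sigma_r$.
\item[(b)] $|B|=d+1$, and in each of $\sigma_1,\dots,\sigma_r$, one of the two
sets precedes the other.
\end{enumerate}
For $r=1$, we have $n\geq2d+1$. We take $A$ to be the first $d+1$ elements of
$\sigma_1$, and $B$ the next $d$.

Suppose that $r<m$ and that $A,B$ are given, and write $d=2e$. List both sets
in the order $\sigma_{r+1}$, and let $a$ and $b$ be the $(e+1)$st elements of
$A$ and $B$ respectively.

If $a$ precedes $b$, keep the elements of $A$ up to and including $a$, and the
elements of $B$ from $b$ onward. There are $e+1$ of the former. There are $e$
of the latter in case (a), and $e+1$ in case (b). So the same case holds for
$r+1$.

If $b$ precedes $a$, keep the elements of $B$ up to and including $b$, and the
elements of $A$ from $a$ onward. Both sets have $e+1$ elements, so (b) holds
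for $r+1$.

When $r=m$, we have $d=1$. Case (a) then gives an obstruction of the form
$\Last(ij;k)$, and case (b) gives one of the form $\Split(ij|kl)$.
\end{proof}

\subsection{The upper bound}

Assume that $2\leq n\leq2^m$. Assign distinct labels
$\epsilon(1),\dots,\epsilon(n-1)\in\{0,1\}^m$ to the indices below $n$, none
of them equal to $(1,\dots,1)$. For $p\in[m]$, define $\sigma_p$ by listing
\begin{enumerate}
\item the indices $a<n$ with $\epsilon_p(a)=0$, in increasing order, then
\item the index $n$, and then
\item the indices $a<n$ with $\epsilon_p(a)=1$, in decreasing order.
\end{enumerate}
Thus, an index $a<n$ precedes all larger indices in $\sigma_p$ if
$\epsilon_p(a)=0$, and follows them all if $\epsilon_p(a)=1$.

\begin{lemma}\label{lem:upper}
The orders $\sigma_1,\dots,\sigma_m$ do not lie in a common obstruction.
\end{lemma}
\begin{proof}
Consider indices $a<b<c$. The last of these in $\sigma_p$ is $a$ if
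$\epsilon_p(a)=1$. It is $b$ if $\epsilon_p(a)=0$ and $\epsilon_p(b)=1$, and
it is $c$ if $\epsilon_p(a)=\epsilon_p(b)=0$. If the answer did not depend on
$p$, then one of $\epsilon(a),\epsilon(b)$ would be $(1,\dots,1)$, or the two
labels would be equal. Both possibilities were excluded. So the orders do not
all lie in one set $\Last(ij;k)$.

Now consider indices $a<b<c<d$. Each $\sigma_p$ divides them into its first
two and its last two. If $\epsilon_p(a)=\epsilon_p(b)$, this division is
$ab|cd$. Otherwise, $a$ and $b$ are at opposite ends, and $c$ is paired with
whichever of them has the same $p$th coordinate as $c$. If the division did
not depend on $p$, then two of the labels $\epsilon(a),\epsilon(b),\epsilon(c)$
would be equal. So the orders do not all lie in one set $\Split(ij|kl)$.
\end{proof}

\begin{example}
For $n=4$, the labels $(0,0),(0,1),(1,0)$ give the orders $1243$ and $1342$. A
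$\gl_4$-module which is Gelfand-Tsetlin for these two orders therefore has
finite multiplicities. The same is not true for $1234$ and $4321$.
\end{example}

Lemmata \ref{lem:lower} and \ref{lem:upper} show that the least size is
$\lceil\log_2n\rceil$. This finishes the proof of Theorem \ref{thm:count}.

\end{document}
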